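# A short proof of the connectedness and symmetry rank theorems for positive quaternionic Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Fang's connectedness theorem and symmetry rank theorem for positive quaternionic Kähler manifolds. The first is obtained from one explicit function on a finite dimensional manifold of polygons. The second follows by a brief induction, in which one shows that a single Stiefel–Whitney class has an integral lift. No low-dimensional classification and no moment map theory is needed.

## 0. Introduction

Let $M$ be a Riemannian manifold of dimension $4m$, $m\ge2$, with holonomy in $Sp(m)Sp(1)$. It carries a parallel subbundle $S\subset\operatorname{End}(TM)$, locally spanned by anticommuting orthogonal almost complex structures $I,J,K=IJ$. Such a manifold is called *quaternionic Kähler*, and *positive* if its scalar curvature is positive. An immersion into $M$ is *quaternionic* if its tangent spaces are $S$-invariant. Throughout, $M,N,N_1,N_2$ are closed and connected, and metrics are considered up to scale.

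LeBrun and Salamon [LS] conjectured that every positive quaternionic Kähler manifold is symmetric. Bielawski [Bi] verified this when the *symmetry rank* $\operatorname{rank}(M)$, the rank of the isometry group, is $m+1$. Fang [Fa1] proved a connectedness theorem of Barth–Lefschetz type and used it to lower this bound. The purpose of this note is to simplify the proofs of both of his results.

**Theorem A** ([Fa1]). *Let $M^{4m}$ be a positive quaternionic Kähler manifold, and let $f_i:N_i^{4n_i}\to M$, $i=1,2$, be quaternionic immersions. Put $f=(f_1,f_2):N_1\times N_2\to M\times M$ and $n=n_1+n_2$, and write $\Delta$ for the diagonal.*

*(A1) For $n\ge m$, the set $f^{-1}(\Delta)$ is not empty.*

*(A2) For $n\ge m+1$, it is connected.*

*(A3) For $n\ge m$ and $f$ an embedding, the map $\pi_i(N_1,N_1\cap N_2)\to\pi_i(M,N_2)$ induced by inclusion is bijective for $i\le n-m$ and onto for $i=n-m+1$.*

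Taking $N_1=N_2$ in (A3) gives the case needed for the application.

**Corollary 0.1.** *If $N^{4n}\subset M^{4m}$ is a quaternionic submanifold, then $\pi_i(M,N)=0$ for $i\le 2n-m+1$.*

**Theorem B** ([Fa1], [Fa2]). *A positive quaternionic Kähler manifold $M^{4m}$ has $\operatorname{rank}(M)\le m+1$. If $\operatorname{rank}(M)\ge \frac m2+3$, then $M$ is isometric to $\mathbb HP^m$ or $Gr_2(\mathbb C^{m+2})$. In particular, this holds if $\operatorname{rank}(M)\ge m-2$ and $m\ge10$.*

The last sentence is the statement of [Fa1], and the stronger bound $\frac m2+3$ is that of [Fa2]. For $m=1$, where $M$ is by convention self-dual and Einstein, $M$ is $S^4$ or $\mathbb CP^2$ by [Hi]. Both theorems are then evident, so we assume $m\ge2$.

Some remarks on the earlier proofs are in order.

The proof of Theorem B in [Fa1] constructs a chain of submanifolds ending in low dimensions. It relies on the classifications in dimensions 8 and 12 ([PS], [HH]; for the latter see the erratum and [BWW]), and on a case analysis involving the signature. The proof in [Fa2] reduces to a circle action with a fixed component of codimension four. That case is treated by a local study of singular quaternionic Kähler quotients together with Battaglia's equivariant Morse theory [Ba].

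Stronger classification results are known. Kim [Ki] treats the bound $[\frac m2]+3$, and [ORSW] proves symmetry for rank at least $\max(2,\frac{m-3}2)$. Proofs of the whole conjecture have been announced in recent preprints, among them [Op] and [HLW]. These last three papers use substantial algebraic geometry of the twistor space. None of these results is used here.

Our idea for Theorem B is to follow the class $w_2(S)$ instead of identifying the submanifolds that occur. By [Sa] and [LS], it suffices to lift this class to integral cohomology. On a quaternionic component of codimension four of the fixed set of a circle, the normal bundle is complex, and its first Chern class is such a lift. We keep Fang's descent through fixed sets of circles, but this remark makes the descent a single paragraph and no base case has to be classified.

For Theorem A the geometric input remains that of [Fa1]: Frankel's variation by parallel fields [Fr], averaged over $I,J,K$ as in Marchiafava's intersection theorem. Its combination with Morse theory is modelled on [SW], [Wi] and [FMR]. The simplification lies in the rest of the proof. We use broken geodesics as in [Mi], but with a function that is proper on the whole manifold of polygons, and we estimate its Hessian directly. This removes the energy on piecewise smooth paths, the approximation theorem for its sublevel sets, and the comparison of indices. A concatenation of paths then replaces the fibration diagrams and the five lemma.

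Section 1 lists the results that we quote. Section 2 deduces Theorem B from Theorem A. Section 3 introduces the polygons, Section 4 contains the index estimate, and Section 5 proves Theorem A.

## 1. Quaternionic Kähler manifolds

**Theorem 1.1** ([Sa], [LS]). *Let $M^{4m}$ be a positive quaternionic Kähler manifold.*

*(i) $M$ is simply connected and its odd Betti numbers vanish, so $\chi(M)>0$.*

*(ii) If the Marchiafava–Romani class $w_2(S)\in H^2(M;\mathbb Z_2)$ is zero, then $M=\mathbb HP^m$.*

*(iii) If $b_2(M)>0$, then $M=Gr_2(\mathbb C^{m+2})$.*

This is the strong rigidity theorem on which [Fa1] and [Fa2] also rest. We use it in the following form.

**Corollary 1.2.** *If $w_2(S)$ is the reduction mod 2 of a class $a\in H^2(M;\mathbb Z)$, then $M=\mathbb HP^m$ or $Gr_2(\mathbb C^{m+2})$.*

*Proof.* If $a=0$, use (ii). Otherwise use (iii), since $H^2(M;\mathbb Z)$ is torsion free by (i). ∎

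Write $\operatorname{curv}(X,Y)$ for the sectional curvature multiplied by $|X\wedge Y|^2$. Write $\mathbb HX$ for the span of $X,IX,JX,KX$.

**Proposition 1.3** (Berger [Be]). *A quaternionic Kähler manifold $M^{4m}$ is Einstein. If $\lambda$ is its Einstein constant and $Y\perp\mathbb HX$, then*
$$\sum_{A\in\{1,I,J,K\}}\operatorname{curv}(X,AY)=\frac{\lambda}{m+2}\,|X|^2|Y|^2 .$$

**Proposition 1.4** (Gray [Gr]). *A quaternionic immersion into a quaternionic Kähler manifold is totally geodesic.*

Hence a quaternionic submanifold $N^{4n}\subset M$ with $n\ge2$ is quaternionic Kähler, with bundle $S|_N$. If $M$ is positive then so is $N$, since the sum in Proposition 1.3 is the same in both manifolds.

Finally, we need Kostant's theorem [Ko]: for a Killing field $X$ on a compact Riemannian manifold, $(\nabla X)_x$ lies in the holonomy algebra at $x$.

## 2. Symmetry rank

In this section $M^{4m}$ is positive quaternionic Kähler, and we assume Corollary 0.1. Call an isometric action *quaternionic at $x$* if it fixes $x$ and its action on $T_xM$ commutes with every element of $S_x$.

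### a) The upper bound

**Lemma 2.1.** *Let $r=\operatorname{rank}(M)$. Then $r\le m+1$. Moreover, some torus of isometries of dimension at least $r-1$ is quaternionic at a point.*

*Proof.* Let $T^r$ be a maximal torus of the isometry group. It fixes a point $x$, because $\chi(M)>0$. By Kostant's theorem the isotropy representation embeds $T^r$ in $Sp(m)Sp(1)$, which has rank $m+1$. The action on $S_x$ is a homomorphism $T^r\to SO(3)$, whose image has dimension at most one. The identity component of its kernel is the required torus. ∎

### b) Proof of Theorem B

**Lemma 2.2.** *Let a circle $C$ act isometrically on $M$, quaternionically at $x$. Let $N$ be the component of its fixed set through $x$. Then $N$ is a quaternionic submanifold. If $N$ has real codimension four, then $w_2(S|_N)$ has an integral lift.*

*Proof.* An isometry fixing $N$ pointwise commutes with parallel transport along curves in $N$. Since $S$ is parallel, $C$ commutes with $S$ at every point of $N$. So $TN$, the fixed part of $TM|_N$, is $S$-invariant, and so is the normal bundle $\nu$.

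Suppose $\nu$ has rank four, so that its fibres are quaternionic lines. The infinitesimal generator of $C$ is a nonzero, skew, $\mathbb H$-linear map of each fibre. It is therefore multiplication by a nonzero imaginary quaternion. Divided by the length of this quaternion, it is an orthogonal complex structure on $\nu$ commuting with $S$.

Thus $\nu$ is a Hermitian bundle of rank two, on which $S$ acts faithfully by skew-Hermitian maps. These are traceless, since $I=\frac12[J,K]$ and cyclically. Comparing ranks gives $S|_N\cong\mathfrak{su}(\nu)$.

For a sum of line bundles we have $\mathfrak{su}(L_1\oplus L_2)\cong\mathbb R\oplus(L_1^*\otimes L_2)$. The splitting principle therefore gives
$$w_2(S|_N)=c_1(\nu)\bmod 2.\qquad∎$$

**Proposition 2.3.** *Let a $k$-dimensional torus $T$ act isometrically on $M^{4m}$, quaternionically at $x$, and with finite kernel on $T_xM$. If $2k\ge m+4$, then $w_2(S)$ has an integral lift.*

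*Proof.* We use induction on $m$. The space $T_xM$ is a sum of $m$ invariant quaternionic lines, whose weights $e_1,\dots,e_m$ span the dual of the Lie algebra of $T$. In particular $m\ge k$, and so $k\ge4$.

Number the weights so that $e_1,\dots,e_{k-1}$ are linearly independent. Let $C\subset T$ be the circle on which these vanish, and let $N^{4n}$ be its fixed component through $x$. By Lemma 2.2, $N$ is quaternionic. It is tangent to the first $k-1$ lines and it is not all of $M$, so $k-1\le n\le m-1$. Hence
$$2n-m+1\ \ge\ 2k-m-1\ \ge\ 3 .$$
By Corollary 0.1, restriction $H^2(M;G)\to H^2(N;G)$ is an isomorphism for $G=\mathbb Z$ and $G=\mathbb Z_2$. It is therefore enough to lift $w_2(S|_N)$.

If $n=m-1$, Lemma 2.2 provides the lift. If $n\le m-2$, then $2(k-1)\ge n+4$. The $(k-1)$-torus $T/C$ acts on $N$, quaternionically at $x$. Its kernel on $T_xN$ is finite, because $e_1,\dots,e_{k-1}$ are independent. As $n\ge3$, the manifold $N$ is positive quaternionic Kähler, and the induction hypothesis provides the lift. ∎

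*Proof of Theorem B.* The upper bound is Lemma 2.1. If $r\ge\frac m2+3$, the torus of that lemma has dimension $k$ with $2k\ge2r-2\ge m+4$. Proposition 2.3 and Corollary 1.2 now identify $M$. Finally, $m-2\ge\frac m2+3$ when $m\ge10$. ∎

## 3. Morse theory on polygons

From now on we use the notation of Theorem A, and we put
$$q=n-m\ge0,\qquad F=f^{-1}(\Delta).$$
Scale $M$ so that its injectivity radius exceeds $1$, and give $N_1,N_2$ the induced metrics.

Let $(x,y)\in F$. By Proposition 1.4, both $f_1$ and $f_2$ are linear in normal coordinates at $x$, $y$ and $f_1(x)=f_2(y)$. So $F$ is a compact submanifold of $N_1\times N_2$. A priori it may be empty, or have components of different dimensions.

Let $P$ be the space of triples $(x,\gamma,y)$, where $x\in N_1$, $y\in N_2$, and $\gamma:[0,1]\to M$ is a continuous path from $f_1(x)$ to $f_2(y)$. Paths carry the uniform topology. We regard $F\subset P$ as the set of constant paths.

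For a point $(x,p_1,\dots,p_{k-1},y)$ of $N_1\times M^{k-1}\times N_2$, put
$$p_0=f_1(x),\qquad p_k=f_2(y),\qquad d_j=d(p_{j-1},p_j).$$
Let $U_k$ be the open set where every $d_j<1$, and define
$$E=-\sum_{j=1}^k\log(1-d_j^2):\ U_k\longrightarrow[0,\infty).$$
This function is smooth. It is proper, because $E\le c$ forces $d_j^2\le1-e^{-c}$ for all $j$. Its zero set is a copy of $F$, embedded as a submanifold.

Joining consecutive vertices by minimal geodesics, each traversed in time $1/k$, defines a map $\iota:U_k\to P$ which is the identity on $F$.

**Lemma 3.1.** *Any map $u:(D^\ell,\partial D^\ell)\to(P,F)$ is homotopic rel $\partial D^\ell$ to $\iota\circ v$, for some $k$ and some $v:(D^\ell,\partial D^\ell)\to(U_k,F)$.*

*Proof.* By uniform continuity, choose $k$ so that every path $\gamma$ of the family maps each interval $[\frac{j-1}k,\frac jk]$ to a set of diameter less than $1$. Let $v$ record $x$, $y$ and the points $\gamma(j/k)$. At time $s\in[0,1]$, replace $\gamma$ on each interval $[\frac{j-1}k,\frac{j-1+s}k]$ by the minimal geodesic with the same ends. This homotopy leaves constant paths fixed. ∎

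The *index* of a critical point, degenerate or not, is the largest dimension of a subspace on which the Hessian is negative definite. The next lemma is standard [Mi, §22], and we recall its proof.

**Lemma 3.2.** *Let $E:U\to[0,\infty)$ be a smooth proper function whose zero set $F$ is a submanifold. Suppose every critical point outside $F$ has index greater than $q$. Then any map $(D^\ell,\partial D^\ell)\to(U,F)$ with $0\le\ell\le q$ is homotopic rel $\partial D^\ell$ to a map into $F$.*

*Proof.* Choose $a>0$ so that $\{E\le3a\}$ lies in a tubular neighbourhood of $F$. Choose $b>3a$ so that the disc lies in $\{E\le b\}$.

Take a Morse function $g$ with $|g-E|<a$ and with $2a$ and $b+a$ as regular values. Take it so $C^2$-close to $E$ on the compact set $\{a\le E\le b+2a\}$ that its critical points there have index greater than $q$. Up to homotopy, $\{g\le b+a\}$ is then obtained from $\{g\le2a\}$ by attaching cells of dimension greater than $q$.

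So the disc can be pushed, rel boundary, into $\{g\le2a\}\subset\{E\le3a\}$. The tubular neighbourhood then retracts it into $F$. ∎

## 4. The index estimate

The dimension count and the averaging in this section follow [Fa1, §4].

**Proposition 4.1.** *Every critical point of $E$ in $U_k\setminus F$ has index at least $q+1$.*

*Proof.* Let $\gamma_j:[0,1]\to M$ be the minimal geodesic from $p_{j-1}$ to $p_j$, and let $c_j=(1-d_j^2)^{-1}$. Put $T_1=df_1(T_xN_1)$ and $T_2=df_2(T_yN_2)$.

A tangent vector to $U_k$ is a tuple $v=(v_0,\dots,v_k)$ with $v_j\in T_{p_j}M$, $v_0\in T_1$ and $v_k\in T_2$. By the first variation formula,
$$dE(v)=2\sum_{j=1}^k c_j\bigl(\langle v_j,\dot\gamma_j(1)\rangle-\langle v_{j-1},\dot\gamma_j(0)\rangle\bigr).$$
At a critical point, the fields $c_j\dot\gamma_j$ therefore fit together into one parallel field $\xi$ along the polygon, with $\xi(p_0)\perp T_1$ and $\xi(p_k)\perp T_2$. Since $E>0$, we have $\xi\ne0$.

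Choose $I,J,K$ parallel along the polygon. The parallel vector fields then form a quaternionic vector space of dimension $m$. Those that start in $T_1$ and those that end in $T_2$ form quaternionic subspaces of dimensions $n_1$ and $n_2$. Both are orthogonal to $\xi$, hence to $\mathbb H\xi$. So their intersection $V$ has quaternionic dimension
$$l\ \ge\ n_1+n_2-(m-1)=q+1.$$
Evaluation at the vertices embeds $V$ in the tangent space of $U_k$. Let $Q$ be the Hessian of $E$, viewed as a quadratic form on $V$.

Given $W\in V$, move each vertex to $\exp(sW(p_j))$. Since $f_1$ and $f_2$ are totally geodesic, this defines a curve in $U_k$ with initial velocity $W$. The new vertices are joined by the paths $t\mapsto\exp\bigl(sW(\gamma_j(t))\bigr)$, and $d_j(s)^2$ is at most the energy of the $j$-th path. As $W$ is parallel, the second variation formula gives
$$d_j(s)^2\le d_j^2-s^2\int_0^1\operatorname{curv}(\dot\gamma_j,W)\,dt+O(s^3).$$
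The function $t\mapsto-\log(1-t)$ is increasing, with derivative $c_j$ at $d_j^2$. Hence
$$Q(W)\le-2\sum_jc_j\int_0^1\operatorname{curv}(\dot\gamma_j,W)\,dt .$$
Now $W\perp\mathbb H\dot\gamma_j$, so for $W\neq0$ Proposition 1.3 yields
$$Q(W)+Q(IW)+Q(JW)+Q(KW)\le-\frac{2\lambda}{m+2}\,|W|^2\sum_jc_jd_j^2<0.\tag{4.1}$$

If the index of $Q$ were less than $l$, then $Q$ would be nonnegative on a real subspace $V_+\subset V$ of codimension less than $l$. Since $\dim_{\mathbb R}V=4l$, the intersection $V_+\cap IV_+\cap JV_+\cap KV_+$ would contain some $W\ne0$. Then $W,IW,JW,KW$ would all lie in $V_+$, contradicting (4.1). ∎

## 5. Proof of Theorem A

Lemma 3.1, Lemma 3.2 and Proposition 4.1 together give:

$(*)$ *For $0\le\ell\le q$, every map $(D^\ell,\partial D^\ell)\to(P,F)$ is homotopic rel $\partial D^\ell$ to a map into $F$.*

*Proof of (A1).* The space $P$ is not empty. By $(*)$ with $\ell=0$, neither is $F$. ∎

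*Proof of (A2).* The space $P$ is path connected, because $N_1,N_2$ are connected and $M$ is simply connected. By $(*)$ with $\ell=1$, a path in $P$ between two points of $F$ can be deformed, with fixed ends, into $F$. ∎

*Proof of (A3).* Now $F=N_1\cap N_2$, and $P$ is the space of paths from $N_1$ to $N_2$. Let $P'\subset P$ consist of the paths lying entirely in $N_1$. Shrinking each path to its end point deformation retracts $P'$ onto $F$.

Fix $x_0\in F$, and let $\Phi\subset P$ and $\Phi'\subset P'$ consist of the paths starting at $x_0$. By the definition of relative homotopy groups, the map in (A3) is
$$\pi_{i-1}(\Phi')\longrightarrow\pi_{i-1}(\Phi).$$
So it suffices to show that any $u:(D^\ell,\partial D^\ell)\to(\Phi,\Phi')$ with $0\le\ell\le q$ is homotopic, as a map of pairs, to a map into $\Phi'$.

First shrink the boundary paths into $F$ and extend this homotopy over the disc. Then apply $(*)$. This gives a homotopy
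$$u_s:(D^\ell,\partial D^\ell)\to(P,P'),\qquad u_0=u,\quad u_1(D^\ell)\subset F.$$
For $z\in D^\ell$, let $\alpha_s(z)$ be the path traced by the starting point of $u_\tau(z)$ as $\tau$ runs from $0$ to $s$. It lies in $N_1$ and begins at $x_0$.

The concatenations $\alpha_s(z)*u_s(z)$ therefore form a homotopy of maps $(D^\ell,\partial D^\ell)\to(\Phi,\Phi')$. At $s=0$ this is $u$, up to reparametrization of the paths. At $s=1$ it takes its values in $\Phi'$. ∎
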